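\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Singular profiles, blowup and traveling waves of the gCLM model]{Singular profiles, finite-time blowup and traveling waves of the generalized Constantin--Lax--Majda model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the generalized Constantin--Lax--Majda model with parameter $a=0$, Huang, Tong and Wang proved that degenerate data blow up with a singular self-similar profile. They constructed explicit singular profiles for $a<0$ and expected these to attract smooth solutions as well. We disprove this for every $a<0$ with $a\ne-1$: no smooth solution in their half-line class converges to the explicit profile. For $a=-1$, convergence would force the vorticity to grow faster than every power of the inverse remaining time. For $a=0$, we prove convergence without their assumptions on sign, symmetry and vanishing order. The case $a<-1$ rests on a new monotonicity formula along particle trajectories. The same formula shows that, for $a<-1$, every nonzero integrable solution of one sign blows up in finite time, even if it has no zeros. Finally, we show that traveling waves exist for all real $a$ and are unique up to symmetries, where for $a>0$ we consider waves with a single bump.
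\end{abstract}

\maketitle

\section{Introduction}

We study the generalized Constantin--Lax--Majda (gCLM) equation on the real line,
\begin{equation}\label{gclm}
\omega_t+au\omega_x=u_x\omega,\qquad u_x=H\omega,\qquad u(0,t)=0,
\end{equation}
where $H\omega(x)=\frac1\pi\,\mathrm{p.v.}\int\frac{\omega(y)}{x-y}\dd y$. It is a one-dimensional model of the Euler vorticity equation, in which $a$ measures the strength of transport relative to stretching \cite{OSW}. The values $a=0$, $1$, $-1$ give the models of Constantin--Lax--Majda \cite{CLM}, De Gregorio \cite{DG} and C\'ordoba--C\'ordoba--Fontelos \cite{CCF}.

Self-similar blowup with a bounded profile is now known for all $a\le1$ \cite{HQWW,HL}. Huang, Tong and Wang \cite{HTW} proposed a different scenario for data that are degenerate at the origin. In it, the rescaled solution converges to an \emph{unbounded} profile, whose singularity is resolved on a smaller scale by a traveling wave. They proved the convergence for $a=0$. For $a<0$ they found an explicit singular profile $\bar\Omega_a$, observed convergence to it numerically, and left the proof open.

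We show that the convergence theorem does not extend in this way. The profile $\bar\Omega_a$ solves the equation away from its singular point, but it violates a balance law at that point. For $-1<a<0$, it emits the conserved density $|\omega|^{|a|}$, and a smooth solution cannot supply the emitted mass. For $a<-1$, it absorbs this density, which a smooth solution might conceivably store in a thin spike. We exclude this with a monotonicity formula that also has consequences for general solutions.

Our contributions are as follows.
\begin{enumerate}
\item Singular profiles:
\begin{itemize}
\item For $a=0$, convergence needs only a Taylor expansion of the data at the origin and the absence of an earlier blowup (Theorem \ref{thm:zero}).
\item For $a<0$, convergence to $\bar\Omega_a$ is impossible, except perhaps at $a=-1$ with doubly exponential growth in rescaled time (Theorem \ref{thm:neg}).
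\end{itemize}
\item Blowup: for $a<-1$, all nonzero integrable data of one sign blow up (Theorem \ref{thm:blowup}).
\item Traveling waves: existence extends from $a\le1$ to all real $a$, and the waves are unique (Theorem \ref{thm:wave}).
\end{enumerate}

Section \ref{sec:results} gives the statements and compares them with earlier work. Section \ref{sec:zero} treats $a=0$. Section \ref{sec:mono} proves the monotonicity formula and the blowup theorem. Section \ref{sec:neg} proves non-convergence, and Section \ref{sec:wave} classifies traveling waves.

\section{Dynamic rescaling formulation and main results}\label{sec:results}

A \emph{solution} of \eqref{gclm} will mean a classical solution in $C([0,T);H^2(\R))$.

\subsection{The rescaled equation}
Let $c_l(\tau)$ and $c_\omega(\tau)$ be continuous, and put $C_l=\exp\int_0^\tau c_l$ and $C_\omega=\exp\int_0^\tau c_\omega$. The substitution $\omega(x,t)=C_\omega^{-1}\Omega(C_lx,\tau)$, $t=\int_0^\tau C_\omega$, turns \eqref{gclm} into
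\begin{equation}\label{resc}
\Omega_\tau+(c_lX+aU)\Omega_X=(c_\omega+U_X)\Omega,\qquad U_X=H\Omega,\qquad U(0,\tau)=0 .
\end{equation}
A solution of \eqref{resc} is \emph{global} if it lies in $C([0,\infty);H^2)$. When $c_\omega$ has a negative limit, $\tau=\infty$ corresponds to a finite time $T$, and $T-t$ is comparable to $C_\omega$.

\subsection{Earlier results}
Three results of \cite{HTW} are our starting point.
\begin{itemize}
\item For $a=0$, \cite[Theorem 2.4 and Corollary 2.5]{HTW} prove convergence of $\Omega$ to Dirac masses. The data must be odd or supported in $[0,\infty)$, be strictly negative on $(0,\infty)$, and satisfy $\limsup_{X\to0^+}|X\Omega_0'/\Omega_0|<\infty$. The last condition excludes data that are flat at the origin. The inner scale of this blowup was described in \cite{HQW}.
\item For $a<0$, \cite[Theorem 2.6]{HTW} shows that
\begin{equation}\label{profile}
\bar\Omega_a(X)=-\sin(\pi\mu)\,(X-1)^{-\mu}\one_{\{X>1\}},\qquad \mu=\frac1{1-a},
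\end{equation}
is a steady state of \eqref{resc} away from $X=1$, with $(c_l,c_\omega)=(1-a,-1)$.
\item For $a\le1$, \cite[Theorem 2.7]{HTW} gives a continuous, nonnegative, even traveling wave that is non-increasing on $[0,\infty)$ and smooth where it is positive. It is compactly supported for $0<a\le1$, equals $1/(1+x^2)$ for $a=0$, and is comparable to $(1+|x|)^{-\mu}$ for $a<0$.
\end{itemize}

The blowup results for $a<0$ that we know of, such as \cite{CCF,CC,SV,HL}, all use a zero of $\omega$. The Mellin transform was introduced in this context in \cite{CCF}. For positive $a$, Mellin-type estimates and the density $|\omega|^{-a}$ appear in the recent works \cite{HQS1,HQS2}.

\subsection{Singular profiles for $a\le0$}

\begin{theorem}\label{thm:zero}
Let $a=0$ and $n\in\{1,2\}$. Suppose that $\Omega_0\in H^{n+1}(\R)$ satisfies
\begin{equation}\label{taylor}
H\Omega_0(X)-\ii\Omega_0(X)=2+2X^n+o(X^n)\qquad\text{as }X\to0,
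\end{equation}
and that the solution of \eqref{resc} with $c_l=1/n$ and $c_\omega=-1$ is global. Then, as $\tau\to\infty$,
\[
\Omega\to0,\qquad H\Omega\to\frac2{1-X^n}\qquad\text{locally uniformly on }\{X^n\ne1\}.
\]
In distributions, $\Omega\to-2\pi\delta_1$ if $n=1$, and $\Omega\to-\pi(\delta_1-\delta_{-1})$ if $n=2$.
\end{theorem}

Condition \eqref{taylor} contains only the degeneracy and normalization conditions of \cite{HTW}. Their half-line data have $n=1$ and their odd data have $n=2$. Their strict sign condition implies that the solution is global.

For $a<0$, we consider the half-line class of \cite{HTW}: $\Omega\le0$, and $\Omega=0$ for $X\le0$. The evolution preserves both properties. The expected analogue of Theorem \ref{thm:zero} is that, as $\tau\to\infty$,
\begin{equation}\label{conv}
\begin{gathered}
(c_l,c_\omega)\to(1-a,-1),\qquad H\Omega(0,\tau)\to H\bar\Omega_a(0)=1,\\
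\Omega(\cdot,\tau)\to\bar\Omega_a\quad\text{locally uniformly on }\R\setminus\{1\}.
\end{gathered}
\end{equation}
This requires neither a rate of convergence nor a bound on the peak near $X=1$. Convergence to a rescaled copy of $\bar\Omega_a$ reduces to \eqref{conv} by scaling. Our main result is the following.

\begin{theorem}\label{thm:neg}
Let $a<0$, and let $\Omega$ be a global solution of \eqref{resc} in the half-line class.
\begin{enumerate}
\item If $a\ne-1$, then \eqref{conv} does not hold.
\item If $a=-1$ and \eqref{conv} holds, then for every $p\in(1,\infty]$,
\[
\liminf_{\tau\to\infty}\ \tau^{-1}\log\log\|\Omega(\cdot,\tau)\|_{L^p(1/2,\,3/2)}\ge1 .
\]
\end{enumerate}
In particular, for every $a<0$, \eqref{conv} is incompatible with any bound $\|\omega(t)\|_{L^\infty}\le C(T-t)^{-N}$.
\end{theorem}

Thus, for every $a<0$, the two-scale power-law scenario of \cite{HTW} cannot have $\bar\Omega_a$ as its outer profile. The outer profiles there were computed on a fixed mesh with a shock-capturing scheme. Such a scheme need not respect the balance laws below at an unresolved front, which may explain the observed convergence. We have not tested this explanation.

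We do not exclude the doubly exponential alternative at $a=-1$ in general, although Remark \ref{rem:vacuum} does so in one of the settings of \cite{HTW}. Theorem \ref{thm:neg} also makes no claim about odd data or about other singular limits.

\subsection{Blowup of solutions of one sign}
For $a=0$, a solution without zeros is global \cite{CLM}. The behavior for $a<-1$ is the opposite.

\begin{theorem}\label{thm:blowup}
Let $a<-1$, and let $\omega_0\in H^2(\R)\cap L^1(\R)$ be nonzero and of one sign. Then \eqref{gclm} has no solution on $[0,\infty)$ with initial datum $\omega_0$.
\end{theorem}

The proof gives the lifespan bound \eqref{lifespan}. Some decay assumption is needed, since the traveling waves are smooth, positive and global. We do not know whether the theorem holds for $-1\le a<0$.

\subsection{Traveling waves}
A \emph{wave profile} is a nonzero continuous function $\omega$ that vanishes at infinity, belongs to $L^q(\R)$ for some $q<\infty$, is $C^1$ on $\{\omega\ne0\}$, and satisfies there
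\begin{equation}\label{tw}
(au-r)\omega_x=u_x\omega,\qquad u(x)=\int_0^xH\omega,
\end{equation}
for some $r\in\R$. When $a>0$, we also require $\{\omega\ne0\}$ to be a bounded interval. The set of wave profiles is invariant under
\begin{equation}\label{sym}
\omega(x)\mapsto A\,\omega(\lambda(x-x_0)),\qquad A\ne0,\quad\lambda>0,\quad x_0\in\R .
\end{equation}

\begin{theorem}\label{thm:wave}
For every $a\in\R$, there is exactly one wave profile up to \eqref{sym}. It can be chosen even, nonnegative and non-increasing on $[0,\infty)$.
\end{theorem}

For $a\le0$, no sign, symmetry or monotonicity is assumed. The main new case is $a<0$. For $a=0$, equation \eqref{tw} is the nonlocal Liouville equation, whose solutions were classified earlier \cite{DMR,AL,HQW}. For $a>0$, we observe that wave profiles are steady states of an aggregation--diffusion equation. Existence and uniqueness of such states are known; see \cite{DYY} and the references there. We use \cite{DYY} for uniqueness when $a>1$, and give one argument for all $a\le1$.

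\section{Convergence to singular profiles for $a=0$}\label{sec:zero}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
The function $z=H\omega-\ii\omega$ extends to a bounded holomorphic function on the upper half-plane. As in \cite{CLM}, it satisfies $z_t=z^2/2$, so that $z=z_0/(1-tz_0/2)$ for $t<1$. Let $Z=H\Omega-\ii\Omega$, extended in the same way. Since $t=1-e^{-\tau}$, we obtain
\[
G_\tau(\zeta):=\frac1{Z(\zeta,\tau)}=\frac12+e^\tau\Big(\frac1{z_0(e^{-\tau/n}\zeta)}-\frac12\Big)
\]
for $\zeta$ in a bounded set and $\tau$ large. Because $\Omega_0\in H^{n+1}$, the function $z_0$ is $C^n$ on the closed half-plane. Hence \eqref{taylor} gives
\[
G_\tau\to G(\zeta):=\tfrac12(1-\zeta^n)\quad\text{in $C^1$ on bounded subsets of }\{\operatorname{Im}\zeta\ge0\}.
\]
This proves the locally uniform convergence.

The zeros of $G$ are real and simple. Let $\zeta_0$ be one of them, and set $\lambda=G'(\zeta_0)$. For large $\tau$, we have $|G_\tau'-\lambda|\le|\lambda|/2$ on a fixed half-disc about $\zeta_0$. For $\zeta$ near $\zeta_0$, the image under $G_\tau$ of the disc $D(\zeta,\operatorname{Im}\zeta)$ therefore contains $D(G_\tau(\zeta),|\lambda|\operatorname{Im}\zeta/2)$. Since $Z$ is finite, $G_\tau$ has no zeros. It follows that $|Z|\le C/\operatorname{Im}\zeta$ on bounded sets, uniformly for large $\tau$.

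Extend a test function $\chi$ by $\chi(X)+\ii Y\chi'(X)$. The $\bar\partial$-derivative of this extension is $O(Y)$. Stokes' formula on the strip $0<Y<1$ and dominated convergence then show that
\[
Z(X,\tau)\to\frac{2}{1-(X+\ii0)^n}\qquad\text{in distributions}.
\]
Taking imaginary parts finishes the proof.
\end{proof}

\section{A monotonicity formula and finite-time blowup for $a<-1$}\label{sec:mono}

In this section and the next, we write
\[
b=-a,\qquad \mu=\frac1{1+b},\qquad \beta=1-\mu=b\mu,\qquad \sigma=2\mu-1,\qquad \varphi(y)=\sgn(y)|y|^\sigma .
\]
In this section $b>1$, so $0<\mu<1/2$ and $-1<\sigma<0$. The exponent $\sigma$ is chosen so that
\begin{equation}\label{crit}
b\sigma=-(b-1)\beta .
\end{equation}

\subsection{A nonnegative quadratic form}
Let $Ag(y)=y^{-1}\int_0^yg$. For real $w$, define
\[
\Q(w)=\int_\R\varphi\,w\,(Hw-\beta AHw)\dd y .
\]
Both $H$ and $A$ are bounded on $L^2(|y|^\sigma\dd y)$, and this space contains $L^1\cap L^\infty$.

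\begin{lemma}\label{lem:Q}
For every $w\in L^1\cap L^\infty$, we have $\Q(w)\ge0$. If also $w\ge0$, then for $0<\kappa<\beta$ and $R>0$,
\begin{equation}\label{interp}
\int_\R|y|^{-\kappa}w\dd y\le C_{b,\kappa}\Big(R^{\beta-\kappa}\Q(w)^{1/2}+R^{-\kappa}\|w\|_{L^1}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Split $w=w_e+w_o$ into its even and odd parts. The operator $H$ reverses parity, $A$ preserves it, and $\varphi$ is odd. Hence $\Q(w)=\Q(w_e)+\Q(w_o)$.

For $y>0$, write $w_e(y)=y^{-\mu}g_e(\log y)$ and $w_o(y)=y^{-\mu}g_o(\log y)$. Then $g_e,g_o\in L^2(\R)$. For $0<\operatorname{Re}s<1$, the Mellin multipliers of $H$ and $A$ are given by
\begin{gather*}
H|y|^{-s}=\tan\tfrac{\pi s}2\,\sgn(y)|y|^{-s},\qquad H\big(\sgn(y)|y|^{-s}\big)=-\cot\tfrac{\pi s}2\,|y|^{-s},\\
A|y|^{-s}=\frac{|y|^{-s}}{1-s}.
\end{gather*}
At $s=\mu-\ii\xi$, the multiplier of $1-\beta A$ is $\ii\xi/(\beta+\ii\xi)$, and
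\[
\tan\frac{\pi s}2=\frac{\sin\pi\mu-\ii\sinh\pi\xi}{\cosh\pi\xi+\cos\pi\mu},\qquad
\cot\frac{\pi s}2=\frac{\sin\pi\mu+\ii\sinh\pi\xi}{\cosh\pi\xi-\cos\pi\mu}.
\]
Since $y^{\sigma-2\mu}\dd y=\dd y/y$, Plancherel's theorem gives
\[
\Q(w)=2\int_\R\left(\frac{\beta\xi\sinh\pi\xi+\xi^2\sin\pi\mu}{\cosh\pi\xi+\cos\pi\mu}\,|\hat g_e|^2+\frac{\beta\xi\sinh\pi\xi-\xi^2\sin\pi\mu}{\cosh\pi\xi-\cos\pi\mu}\,|\hat g_o|^2\right)\frac{\mathrm d\xi}{\beta^2+\xi^2}.
\]
Both numerators are nonnegative, because $\xi\sinh\pi\xi\ge\pi\xi^2$ and $\pi\beta\ge\sin\pi\beta=\sin\pi\mu$. Thus $\Q(w)\ge0$.

Now let $w\ge0$, and put $\psi(z)=e^{-\beta z}\int_{|y|<e^z}w$. Then $\hat\psi=2\hat g_e/(\beta+\ii\xi)$. Keeping only the even part of $\Q$, we find
\[
\Q(w)\ge\frac\beta2\int\xi\tanh\frac{\pi\xi}2\,|\hat\psi|^2\dd\xi\ge c\int|\psi(z)-\psi(z+1)|^2\dd z .
\]
By Fubini's theorem and a shift of variable,
\[
\int|y|^{-\kappa}w\dd y=\kappa\int e^{(\beta-\kappa)z}\psi\dd z=\frac{\kappa}{1-e^{\kappa-\beta}}\int e^{(\beta-\kappa)z}\big(\psi(z)-\psi(z+1)\big)\dd z .
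\]
On $z<\log R$, apply the Cauchy--Schwarz inequality. On $z>\log R$, use $0\le\psi\le e^{-\beta z}\|w\|_{L^1}$. This gives \eqref{interp}.
\end{proof}

\subsection{Monotonicity along trajectories}
Set $w=-\omega$ and $V=au$. Equation \eqref{gclm} becomes
\[
w_t+Vw_x=-wHw,\qquad V_x=bHw .
\]
Let $\Phi(\alpha,t)$ be the flow of $V$, and define
\[
f(x,t)=\int_\R\varphi(y)\,w(x+y,t)\dd y .
\]

\begin{proposition}\label{prop:mono}
Let $a<-1$ and $\omega_0\in H^2\cap L^1$. Along every trajectory $x=\Phi(\alpha,t)$,
\begin{equation}\label{mono}
\frac{\mathrm d}{\mathrm dt}f(x,t)=(b-1)\,\Q\big(w(x+\cdot,t)\big)\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $h(\alpha,t)=\int_0^tHw(\Phi(\alpha,s),s)\dd s$, which is bounded on compact time intervals. Then $w\circ\Phi=w_0e^{-h}$ and $\Phi_\alpha=e^{bh}$. In particular, $w$ remains integrable, and
\[
f(\Phi(\alpha,t),t)=\int\varphi\big(\Phi(\alpha',t)-\Phi(\alpha,t)\big)\,w_0(\alpha')\,e^{(b-1)h(\alpha',t)}\dd\alpha' .
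\]
The integrand and its time derivative are bounded by $C|\alpha'-\alpha|^\sigma|w_0(\alpha')|$. We may therefore differentiate under the integral. Since $y\varphi'=\sigma\varphi$, the derivative is
\[
\int\varphi(y)\,w(x+y)\Big(\sigma\,\frac{V(x+y)-V(x)}y+(b-1)Hw(x+y)\Big)\dd y .
\]
The difference quotient equals $b\,A[Hw(x+\cdot)](y)$. Now use \eqref{crit} and Lemma \ref{lem:Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
The equation is invariant under $\omega(x)\mapsto-\omega(-x)$, so we may assume $w_0\ge0$. By the formulas above, $w\ge0$, and the mass $m=\int w$ satisfies $m'=(b-1)\int wHw=0$.

We first show that $f(\cdot,0)$ is positive somewhere. Fubini's theorem gives
\[
R^{-2\mu}\int_{-R}^0f(x,0)\dd x=\frac1{2\mu}\int w_0(y)\,\frac{|y+R|^{2\mu}-|y|^{2\mu}}{R^{2\mu}}\dd y .
\]
Since $2\mu<1$, the quotient is bounded by $1$ in absolute value, and it tends to $1$ as $R\to\infty$. The right side therefore tends to $m/(2\mu)>0$.

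Follow a trajectory on which $f$ is initially positive. By \eqref{mono}, it stays positive. Estimate \eqref{interp} with $\kappa=-\sigma=\beta-\mu$ gives
\[
f\le C\big(R^\mu\Q^{1/2}+R^{\sigma}m\big).
\]
Choose $R$ so that $CR^\sigma m=f/2$. Since $2\mu/|\sigma|=2/(b-1)$, we obtain
\[
\frac{\mathrm df}{\mathrm dt}\ge c\,m^{-2/(b-1)}f^{2b/(b-1)} .
\]
The power of $f$ exceeds $1$. Hence any solution on $[0,T)$ satisfies
\begin{equation}\label{lifespan}
T\le C_b\,m^{2/(b-1)}\Big(\sup_xf(x,0)\Big)^{-(b+1)/(b-1)}<\infty .
\end{equation}
This proves the theorem.
\end{proof}

\section{Failure of convergence to the singular profiles for $a<0$}\label{sec:neg}

We now prove Theorem \ref{thm:neg}. Let $b=-a>0$ and assume \eqref{conv}. Put $W=-\Omega\ge0$ and $B=c_lX+aU$, so that
\begin{equation}\label{W}
W_\tau+BW_X=(c_\omega-HW)W,\qquad B_X=c_l+bHW .
\end{equation}
Let $\bar W$ and $\bar B$ be the corresponding functions for $\bar\Omega_a$. In the variable $y=X-1$, the formulas of \cite[Appendix B]{HTW} read
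\begin{equation}\label{Bbar}
\bar W=\sin(\pi\mu)\,y^{-\mu}\one_{\{y>0\}},\qquad
\mu\bar B=\begin{cases}y+|y|^\beta,&y<0,\\ y-\cos(\pi\mu)\,y^\beta,&y>0.\end{cases}
\end{equation}

\subsection{Consequences of convergence}
Fix $0<d\le1/4$, and set
\[
I=[1-d,1+d],\qquad W_1=W\one_I,\qquad W_2=W-W_1 .
\]
Define $\bar W_2$ in the same way. Expanding the kernel of $H$ gives
\begin{equation}\label{series}
H\bar W_2(1+y)=-\frac{\sin\pi\mu}\pi\sum_{j\ge0}\frac{y^j\,d^{-j-\mu}}{j+\mu},\qquad |y|<d .
\end{equation}

\begin{lemma}\label{lem:conv}
As $\tau\to\infty$:
\begin{enumerate}
\item $W\to\bar W$ in $L^1(I)$;
\item $B\to\bar B$ locally uniformly on $(0,\infty)\setminus\{1\}$;
\item $HW_2\to H\bar W_2$ in $L^2(I)$, and uniformly on $\{|X-1|\le d/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nonnegative functions $W/X$ converge almost everywhere to $\bar W/X$. Their integrals $\pi H\Omega(0,\tau)$ converge to $\pi=\int\bar W/X$. By Scheff\'e's lemma,
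\begin{equation}\label{scheffe}
\int_0^\infty|W-\bar W|\,\frac{\mathrm dX}X\to0 .
\end{equation}
This gives (1).

For (2), use $aU(X)=\frac b\pi\int_0^\infty W(Y)\log|1-X/Y|\dd Y$. Away from $Y=X$, the kernel is $O(1/Y)$ and \eqref{scheffe} applies. Near $Y=X$, the kernel is integrable and $W$ converges uniformly.

For (3), the part of $W_2$ in $\{|Y-1|\le1/2\}$ converges uniformly, hence in $L^2$. On the remaining set, $|X-Y|^{-1}\le C/Y$ for $X\in I$. If $|X-1|\le d/2$, this kernel bound holds for all positive $Y\notin I$.
\end{proof}

For $S(W)=W^b$ and $S(W)=W\log W$, equation \eqref{W} gives the balance law
\begin{equation}\label{balance}
\frac{\mathrm d}{\mathrm d\tau}\int_IS(W)=-\big[BS(W)\big]_{1-d}^{1+d}+\int_I\Big((c_l+bHW)S(W)+(c_\omega-HW)WS'(W)\Big).
\end{equation}
To justify it near zeros of $W$, apply the chain rule to $S(W+\varepsilon)$ and let $\varepsilon\to0$.

\subsection{The case $-1<a<0$}
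Let $M=\int_IW^b$. By \eqref{balance},
\[
M'=(c_l+bc_\omega)M-[BW^b]_{1-d}^{1+d}.
\]
Here $c_l+bc_\omega\to1$. Since $b<1$, convergence in $L^1(I)$ implies
\[
M\to\int_I\bar W^b=\mu^{-1}\sin^b(\pi\mu)\,d^\mu .
\]
The flux at $1-d$ tends to $0$. By \eqref{Bbar}, the flux at $1+d$ tends to $\mu^{-1}\sin^b(\pi\mu)(d^\mu-\cos\pi\mu)$. Therefore
\[
M'\to\mu^{-1}\sin^b(\pi\mu)\cos\pi\mu<0,
\]
because $1/2<\mu<1$. This contradicts $M\ge0$.

\subsection{The case $a=-1$}
Here $\mu=1/2$, and $\bar W=y^{-1/2}$ and $\bar B=2y$ for $y>0$. Let $\mathcal E=\int_IW\log W$. By \eqref{balance},
\[
\mathcal E'=(c_l+c_\omega)\mathcal E-[BW\log W]_{1-d}^{1+d}+c_\omega\int_IW-\int_IWHW .
\]
Antisymmetry of $H$ gives $\int W_1HW_1=0$. Lemma \ref{lem:conv} and \eqref{series} then yield
\[
-\int_IWHW=-\int_IWHW_2\ \longrightarrow\ \frac1\pi\sum_{j\ge0}\frac1{(j+1/2)^2}=\frac\pi2 .
\]
Consequently,
\[
\mathcal E'=(c_l+c_\omega)\mathcal E+\frac\pi2-2\sqrt d+\sqrt d\log d+o(1).
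\]
Fix $d$ so small that $\frac\pi2-2\sqrt d+\sqrt d\log d>1$. Since $c_l+c_\omega\to1$, for large $\tau$ we have
\[
(\mathcal E+\tfrac12)'\ge(c_l+c_\omega)(\mathcal E+\tfrac12).
\]
Also $\mathcal E\ge-2d/e>-1/4$. Hence $\mathcal E\ge e^{(1-o(1))\tau}$.

The mass $m=\int_IW$ tends to $2\sqrt d$. For $1<p<\infty$, Jensen's inequality gives
\[
\mathcal E\le\frac m{p-1}\log\Big(\frac1m\int_IW^p\Big),
\]
and clearly $\mathcal E\le m\log\|W\|_{L^\infty(I)}$. This proves part (2) of Theorem \ref{thm:neg}. A bound $\|\omega\|_{L^\infty}\le C(T-t)^{-N}$ would give $\|\Omega\|_{L^\infty}\le e^{O(\tau)}$, so it is excluded.

\begin{remark}\label{rem:vacuum}
In Case 2.2 of \cite{HTW}, the normalization keeps $\Omega=0$ on $(-\infty,1]$. Then \eqref{conv} fails at $a=-1$ with no growth assumption. Indeed, an identity of Silvestre and Vicol \cite{SV} gives $(\partial_t-u\partial_x)u_x\ge\frac12(u_x^2-\omega^2)$ for $a=-1$. Along a trajectory on which $\Omega=0$, the quantity $q=H\Omega$ thus satisfies $q'\ge c_\omega q+q^2/2$. By \eqref{scheffe}, $H\Omega(8/9,\tau)\to H\bar\Omega_{-1}(8/9)=3$. Starting from $X=8/9$ at a large time, $q$ would become infinite at a finite $\tau$.
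\end{remark}

\subsection{The case $a<-1$}
We apply a localized version of \eqref{mono} to a particle trapped at the singular point.

\smallskip\noindent\textbf{Step 1: A trapped particle.}
Now $\cos\pi\mu>0$. Fix $d$ with $d^\mu<\cos\pi\mu$. By \eqref{Bbar}, $\bar B>0$ on $[1-d,1)$ and $\bar B<0$ on $(1,1+d]$. Let $P$ solve $P'=B(P,\tau)$ with $P(\tau_0)=1$, where $\tau_0$ is large. By Lemma \ref{lem:conv}, on each set $\{\delta\le|X-1|\le d\}$ the field $B$ eventually points toward $1$, with speed bounded below. Hence $P$ stays in the interior of $I$, and $P\to1$.

\smallskip\noindent\textbf{Step 2: The localized identity.}
Define
\[
F(\tau)=\int_I\varphi(X-P)\,W\dd X,\qquad Q(\tau)=\Q\big(W_1(P+\cdot,\tau)\big)\ge0 .
\]
Let $A_Pg(X)$ be the average of $g$ between $P$ and $X$. By \eqref{W},
\begin{gather*}
W_\tau+(BW)_X=\big(c_l+c_\omega+(b-1)HW\big)W,\\
\varphi'(X-P)\big(B(X)-B(P)\big)=\sigma\varphi(X-P)\big(c_l+bA_PHW\big).
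\end{gather*}
Integrate by parts, use \eqref{crit}, and split $HW=HW_1+HW_2$. This gives
\begin{equation}\label{F}
F'=(b-1)Q+\int_I\varphi(X-P)\,W\,\big(\lambda+(b-1)k\big)\dd X-\big[\varphi(X-P)BW\big]_{1-d}^{1+d},
\end{equation}
where
\[
\lambda=(1+\sigma)c_l+c_\omega\to1,\qquad k=HW_2-\beta A_PHW_2 .
\]
The singularity of $\varphi$ causes no difficulty. One may first replace $\varphi$ by $y(y^2+\varepsilon^2)^{(\sigma-1)/2}$ and then use dominated convergence.

\smallskip\noindent\textbf{Step 3: Passing to the limit.}
By Lemma \ref{lem:conv}, $k$ converges to $\bar k=H\bar W_2-\beta A_1H\bar W_2$ in $L^2(I)$, and uniformly on $\{|X-1|\le d/2\}$. The operator $1-\beta A$ multiplies $y^j$ by $(j+\mu)/(j+1)$. Thus \eqref{series} gives
\[
\bar k(1+y)=-\frac{\sin\pi\mu}\pi\sum_{j\ge0}\frac{y^j\,d^{-j-\mu}}{j+1}.
\]
Let $E$ be the value of the last two terms of \eqref{F} when $(W,B,P,\lambda,k)$ is replaced by $(\bar W,\bar B,1,1,\bar k)$. Using \eqref{Bbar} and $b-1=(1-2\mu)/\mu$, we compute
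\begin{align*}
E&=\frac{\sin\pi\mu}\mu\,d^\mu-(b-1)\frac{\sin^2\pi\mu}\pi\sum_{j\ge0}\frac1{(j+1)(j+\mu)}-\frac{\sin\pi\mu}\mu\big(d^\mu-\cos\pi\mu\big)\\
&=\frac{\sin\pi\mu}\mu\Big(\cos\pi\mu-(1-2\mu)\frac{\sin\pi\mu}\pi\sum_{j\ge0}\frac1{(j+1)(j+\mu)}\Big).
\end{align*}

We claim that $E>0$. The sum is at most $1/\mu+1$, and $\sin\pi\mu\le\pi\mu$. The expression in parentheses is therefore at least
\[
\eta(\mu)=\cos\pi\mu-(1-2\mu)(1+\mu).
\]
We have $\eta(0)=\eta(1/2)=0$ and $\eta'(1/2)=3-\pi<0$. Since $\eta''=4-\pi^2\cos\pi\mu$, the function $\eta$ is first concave and then convex on $[0,1/2]$. On the convex part it decreases strictly to $0$. Concavity then gives $\eta>0$ on all of $(0,1/2)$, which proves the claim.

It remains to control the contribution from near $X=1$. The mass of $W_1$ is bounded. Estimate \eqref{interp} with $R=1$ and $\kappa=\beta-\mu/2$ therefore gives
\begin{equation}\label{morrey}
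\int_I|X-P|^{\sigma-\mu/2}\,W\dd X\le C\big(1+Q^{1/2}\big).
\end{equation}
Fix $0<\delta<d/2$. In the integral in \eqref{F}, the part over $\{|X-1|>\delta\}$ converges to the corresponding part of $E$. The boundary term converges as well. By \eqref{morrey}, the part over $\{|X-1|\le\delta\}$ is at most $C\delta^{\mu/2}(1+Q^{1/2})$ in absolute value for large $\tau$. The corresponding part of $E$ is $O(\delta^\mu)$. We conclude that
\[
F'\ge(b-1)Q+E-C\delta^{\mu/2}\big(1+Q^{1/2}\big)-o(1),
\]
with $C$ independent of $\delta$.

\smallskip\noindent\textbf{Step 4: The contradiction.}
Choose $\delta$ small. Then $F'\ge c(1+Q)$ for all large $\tau$, with $c>0$. By \eqref{morrey}, we also have $|F|\le C(1+Q^{1/2})$. Hence
\[
F'\ge c'(1+F^2)\qquad\text{for all large }\tau,
\]
with $c'>0$. No function can satisfy this inequality on an unbounded interval, since $\arctan F$ is bounded. This completes the proof of Theorem \ref{thm:neg}.\qed

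\section{Existence and uniqueness of traveling waves}\label{sec:wave}

\subsection{Normalization}
Set $N(s)=(1-as)_+^{1/a}$ for $s\ge0$, with $N(s)=e^{-s}$ when $a=0$.

\begin{lemma}\label{lem:normal}
After a transformation \eqref{sym}, every wave profile satisfies
\begin{equation}\label{normal}
\omega=N(u)\ \text{ on }\R,\qquad u\ge0,\qquad u(0)=u_x(0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\omega$ is bounded, we may take $q>2$. Then $u$ is H\"older continuous, and $H\omega$ is locally H\"older continuous on $\{\omega\ne0\}$. The product $\omega H\omega$ cannot vanish almost everywhere. Otherwise the identity $(H\omega)^2-\omega^2=2H(\omega H\omega)$ would force $\omega=0$.

Put $v=r-au$. If $a\ne0$, then \eqref{tw} says that $v|\omega|^{-a}$ is a constant $K$ on each component of $\{\omega\ne0\}$. If $K=0$, then $H\omega=0$ on that component. Hence $K\ne0$ on at least one component.

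Suppose first that $a<0$. A component with $K\ne0$ has no finite endpoint, because $v$ is locally bounded. Thus $\omega$ has no zeros. The same holds for $a=0$, where necessarily $r\ne0$ and $\omega$ is a multiple of $e^{-u/r}$ on each component. We may therefore assume that $\omega>0$ and $\max\omega=\omega(0)=1$. Then $r\ne0$, $u/r\ge0$ and $\omega=N(u/r)$. Equation \eqref{tw} gives $u_x(0)=0$. Since $\omega=-H(u_x)$, integration by parts yields
\[
\pi=\pi\omega(0)=\int_\R\frac{u(y)}{y^2}\dd y .
\]
It follows that $r>0$.

Suppose next that $a>0$, and assume $\omega>0$ on $(x_1,x_2)=\{\omega\ne0\}$. On this interval $v=K\omega^a$, so $v(x_1)=v(x_2)=0$ and $\omega$ is H\"older continuous on $\R$. Hence $H\omega$ is continuous. It is positive on $[x_2,\infty)$ and negative on $(-\infty,x_1]$. Since $v_x=-aH\omega$, we get $v<0$ outside $[x_1,x_2]$ and $K>0$. After normalizing $\max\omega=\omega(0)=1$, we have $r=K>0$, $u\ge0$, $u_x(0)=0$ and $\omega=N(u/r)$ on $\R$.

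In both cases, a dilation makes $r=1$.
\end{proof}

\subsection{Existence}
For $x,\rho>0$, we have
\begin{equation}\label{layer}
H\one_{[-\rho,\rho]}(x)=\frac1\pi\log\Big|\frac{x+\rho}{x-\rho}\Big|\ge\frac2\pi\min\Big\{\frac x\rho,\frac\rho x\Big\}.
\end{equation}
By the layer-cake formula, $xH\omega(x)\ge0$ whenever $\omega\ge0$ is even and non-increasing on $[0,\infty)$.

For $a\le1$, existence is \cite[Theorem 2.7]{HTW}. Let $a>1$. Let $\mathcal K$ be the closed convex set of even functions $\omega\in C([-1,1])$ that are non-increasing on $[0,1]$ and satisfy $0\le\omega\le1$ and $m:=\int\omega\ge\varepsilon$. Extend them by zero, and define
\[
v(x)=\int_{|x|}^1H\omega,\qquad \mathcal T\omega=\big(v/v(0)\big)^{1/a}\quad\text{on }[-1,1].
\]
By \eqref{layer}, $H\omega\ge m/(2\pi)$ on $[1/2,1]$, so $v(1/2)\ge m/(4\pi)$. Also $v(0)\le\|H\omega\|_{L^2}\le m^{1/2}$. Hence
\[
\int\mathcal T\omega\ge\big(\varepsilon^{1/2}/(4\pi)\big)^{1/a}\ge\varepsilon
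\]
if $\varepsilon$ is small. Thus $\mathcal T$ maps $\mathcal K$ into itself.

The functions $v$ are uniformly bounded in $C^{1/2}$ and depend continuously on $\omega$. Moreover, $v(0)\ge\varepsilon/(4\pi)$. So $\mathcal T$ is continuous and compact, and Schauder's theorem gives a fixed point. It is H\"older continuous, vanishes at $\pm1$, and is positive on $(-1,1)$, where $\omega^a=1-u/v(0)$. Therefore $u\in C^1$, the function $\omega$ is $C^1$ on $(-1,1)$, and \eqref{tw} holds with $r=av(0)$.

\subsection{Uniqueness for $a\le1$}
The argument is in the spirit of the uniqueness proofs by monotonicity formulas in \cite{FLS,AL}. By using convexity, we need monotonicity of only one of the two solutions being compared.

Let $\omega_1$ be any wave profile, and let $\omega_2$ be the even one above. Normalize both by \eqref{normal}, so that $xu_2'(x)\ge0$. Put
\[
g=\omega_1-\omega_2,\qquad h=u_1-u_2 .
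\]
Then $h'=Hg$ and $g(0)=Hg(0)=0$.

The function $k=g/x$ lies in $L^1\cap L^\infty$, and $\int k=-\pi Hg(0)=0$. Hence $Hg=xHk$. By antisymmetry of $H$, we get $\int kHg=\int gHk=-\int kHg$. In other words,
\begin{equation}\label{tricomi}
\int_\R\frac{g\,h'}x\dd x=0 .
\end{equation}

For $a\le1$, the function $N$ is non-increasing, convex and $1$-Lipschitz on $[0,\infty)$. It follows that
\[
D=\int_{u_2}^{u_1}\big(N(u_2)-N(s)\big)\dd s\ge0,\qquad \Gamma=N(u_1)-N(u_2)-N'(u_2)h\ge0 .
\]
When $a=1$, we take a one-sided derivative at the corner of $N$. Differentiating $D$ gives
\[
-gh'=D'+u_2'\,\Gamma\qquad\text{almost everywhere}.
\]
Divide by $x$ and drop the nonnegative term $u_2'\Gamma/x$. Integration by parts then gives
\[
-\int_{\varepsilon<|x|<R}\frac{gh'}x\dd x\ \ge\ \frac{D(R)+D(-R)}R-\frac{D(\varepsilon)+D(-\varepsilon)}\varepsilon+\int_{\varepsilon<|x|<R}\frac D{x^2}\dd x .
\]
Near the origin, $D\le h^2/2=O(x^2)$. Letting $\varepsilon\to0$ and $R\to\infty$, we deduce from \eqref{tricomi} that $D\equiv0$. Thus $N$ is constant between $u_1(x)$ and $u_2(x)$ for every $x$, which means that $\omega_1=\omega_2$.

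\subsection{Uniqueness for $a>1$}
We use a special case of \cite[Theorem 1.1]{DYY}. Let $\nu\ge2$ and $\mathcal W=c\log|x|$ with $c>0$. Then
\[
\rho_t=(\rho^\nu)_{xx}+\big(\rho\,(\mathcal W*\rho)_x\big)_x
\]
has, up to translation, at most one steady state among bounded probability densities on $\R$.

By \eqref{normal}, a normalized wave profile satisfies
\[
(\omega^{1+a})_x=-(1+a)\,\omega H\omega\in L^2(\R).
\]
It is therefore a steady state for $\nu=1+a$ and $c=(1+a)/\pi$. The transformation $\omega\mapsto A\omega(A^{1-a}x)$ with $A>0$ preserves this equation and multiplies the mass by $A^a$. We may thus assume unit mass, and the cited theorem applies. This completes the proof of Theorem \ref{thm:wave}.\qed

\end{document}
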